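\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\PP}{\mathbf P}
\newcommand{\UU}{\mathbf U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\oL}{\overline\Lambda}
\newcommand{\oD}{\overline\Delta}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Which Enriques surfaces lie in $\bP^2\times\bP^2$?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28, 14J60, 14N05}

\begin{abstract}
Ran and Rathmann realized the general nonclassical Enriques surface as a zero-set of a rank-$2$ bundle $E$ on $\bP^2\times\bP^2$. We determine all the surfaces that occur. If rational double points are allowed, they are all the ordinary Enriques surfaces, and all the supersingular ones except the exceptional surfaces of types $T_{2,3,7}$ and $T_{2,4,5}$. A surface is a smooth zero-set if and only if it has an ample Fano polarization, no $E_6$-configuration of $(-2)$-curves and no nonreduced half-fiber. The same criteria decide, in every characteristic, whether a classical Enriques surface has a model in $\bP^2\times\bP^2$ with the same cycle class.
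\end{abstract}
\maketitle

The double point formula leaves a surface very little room inside a fourfold. It excludes Enriques surfaces from $\bP^4$ altogether. In $\PP=\bP^2\times\bP^2$, with hyperplane classes $L,h$, two families are known. We distinguish them by their \emph{type}, the triple $(L^2,L\cdot h,h^2)$ computed on the surface.
\begin{enumerate}
\item Classical Enriques surfaces have models of type $(4,4,4)$, given by a Cossec--Verra polarization and its adjoint; see \cite{CE} and \cite[\S3.4]{CDL}.
\item In characteristic $2$, Ran and Rathmann \cite{RR1,RR2} found a rank-$2$ bundle $E$ on $\PP$ whose smooth zero-sets are nonclassical Enriques surfaces of type $(4,5,4)$.
\end{enumerate}
It is shown in \cite{RR2} that a smooth nonclassical Enriques surface which is \emph{already embedded} in $\PP$, bilinearly normally, is a zero-set of $E$, and that the zero-sets are general in moduli. This does not say whether a given abstract surface occurs. It is also left open there whether any classical Enriques surface has an embedding of type $(4,5,4)$.

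We settle both questions. A \emph{model} of an Enriques surface $S$ will mean a normal surface $X\subset\PP$, with at most rational double points, whose minimal resolution is $S$. The ground field $k$ is algebraically closed, of any characteristic. We prove the following.
\begin{enumerate}
\item (See \S\ref{type-sec}, \S\ref{bundle-sec}.) Every model is bilinearly normal, of type $(4,4,4)$ or $(4,5,4)$. Every model of a nonclassical surface is a zero-set of $E$.
\item (See \S\ref{embed-sec}.) Two Cossec--Verra polarizations with intersection number $5$ define a model if and only if none of nine explicit roots is nodal. In particular every unnodal Enriques surface, classical or not, has an embedding of type $(4,5,4)$.
\item (See \S\ref{exist-sec}.) An Enriques surface has a model of type $(4,5,4)$ if and only if it contains no configuration of $(-2)$-curves of type $T_{2,3,7}$ or $T_{2,4,5}$. These configurations occur only on classical and supersingular surfaces in characteristic $2$. So \emph{every} ordinary Enriques surface is the minimal resolution of a zero-set of $E$.
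\item (See \S\ref{smooth-sec}.) An Enriques surface has a smooth model of type $(4,5,4)$ if and only if it has an ample Fano polarization, it contains no $E_6$-configuration of $(-2)$-curves, and all its half-fibers are reduced.
\end{enumerate}

The curve in $|2h-L|$, the direct image of $L$ and the recovery of the monad all appear in \cite[\S3, \S6]{RR2}, for a smooth nonclassical surface that is assumed to be embedded. Here we use that curve to \emph{produce} the embedding. The tool is the trace pairing of a Gorenstein cover, as in the work of Casnati and Ekedahl \cite{CE}. The resulting criterion depends only on the nodal roots modulo $2$, an invariant going back to Nikulin \cite{Ni}, so that existence becomes a problem about a quadratic space over $\bF_2$. The exceptions turn out to be two of the three types of exceptional surfaces of Ekedahl and Shepherd-Barron \cite{ES}. For another homogeneous fourfold, the Grassmannian of lines in $\bP^3$, the passage from the general to the arbitrary classical nodal Enriques surface was made by Martin, Mezzedimi and Veniani \cite{MMV}.

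\section*{Preliminaries}

\subsection{Enriques surfaces}\label{basics}
The facts in this subsection and the next can be found in \cite[Chapters 0--3]{CDL} and \cite[Chapter 6]{DK}. Let $S$ be an Enriques surface, with canonical class $K$. It is \emph{classical} if $K\neq0$. Otherwise the characteristic is $2$, $h^1(\cO_S)=1$, and $S$ is \emph{ordinary} or \emph{supersingular} according as Frobenius is bijective or zero on $H^1(\cO_S)$.

The lattice $\Lambda=\Num(S)$ is $\UU\oplus E_8$. Here $\UU$ is the hyperbolic plane, and root lattices are negative definite. For $M^2>0$, let $\Phi(M)$ be the minimum of $|M\cdot f|$ over nonzero isotropic $f\in\Lambda$. One has $\Phi(M)^2\le M^2$.

Riemann--Roch reads $\chi(M)=1+M^2/2$. A nef and big line bundle $M$ has no higher cohomology, and it is base point free if and only if $\Phi(M)\geq2$. The curves orthogonal to $M$ are $(-2)$-curves, and they contract to rational double points. A nef $M$ is a \emph{Cossec--Verra polarization} if $M^2=4$ and $\Phi(M)=2$. It is a \emph{Fano polarization} if $M^2=10$ and $\Phi(M)=3$.

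A line bundle whose class is nef, primitive and isotropic has a unique effective divisor $G$, called a \emph{half-fiber}. The system $|2G|$ is a genus one pencil, $h^0(\cO_G)=1$, and $\omega_G\simeq\cO_G$. The divisor $G$ is nonreduced exactly when it has type $\tilde D_n$ or $\tilde E_n$. If $M$ is a globally generated line bundle of positive degree on $G$, then $M^{-1}$ is isomorphic to a proper ideal of $\cO_G$ and has no sections. Hence
\begin{equation}\label{rrG}
h^0(G,M)=\deg M.
\end{equation}

A \emph{root} is a vector $r\in\Lambda$ with $r^2=-2$. Its reflection is $s_r(x)=x+(x\cdot r)r$. Let $W$ be the group generated by the reflections in the $(-2)$-curves. Every class in the closed positive cone is $W$-equivalent to a nef class. We call a root \emph{nodal} if it is $W$-equivalent to a $(-2)$-curve, and write $\Delta$ for the set of nodal roots. As in any root system, a nodal root is, up to sign, a nonnegative integral combination of $(-2)$-curves with connected support. If it is orthogonal to a nef class, so are these curves. In particular, a nodal root orthogonal to a half-fiber is supported on a single fiber of the pencil. Conversely, every root in the lattice spanned by a finite or affine Dynkin configuration of $(-2)$-curves is nodal.

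We write $T_{a,b,c}$ for the tree with three arms having $a,b,c$ vertices, the common vertex included. The simple roots of $\UU\oplus E_8$ and of $\UU\oplus E_7$ form bases of these lattices, with diagrams $T_{2,3,7}$ and $T_{2,4,5}$ respectively.

\subsection{Reduction modulo $2$}\label{mod2}
The space $\oL=\Lambda/2\Lambda$ carries the quadratic form $q(x)=x^2/2$, with nondegenerate polar form $b$. It is of plus type and has $496$ nonisotropic vectors. By Witt's theorem every isometry between subspaces extends to $\oL$. Every isometry of $\oL$ lifts to an isometry of $\Lambda$ preserving the positive cone. We refer to these two facts together as the \emph{lifting principle}.

A class $A$ in the positive cone with $A^2=10$ and $\Phi(A)=3$ has the form $\frac13(f_1+\dots+f_{10})$, where $f_i^2=0$ and $f_i\cdot f_j=1$ for $i\ne j$. Such classes exist, and the roots orthogonal to $A$ are the $f_i-f_j$.

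A \emph{standard basis} of $\oL$ is a basis $f_1,\dots,f_{10}$ with $q(f_i)=0$ and $b(f_i,f_j)=1$ for $i\neq j$. It identifies vectors with subsets of $\{1,\dots,10\}$, and then, modulo $2$,
\begin{equation}\label{sets}
q(I)=\binom{|I|}2,\qquad b(I,J)=|I|\,|J|+|I\cap J|.
\end{equation}
We call $|I|$ the \emph{weight} of $I$. The nonisotropic vectors are those of weight $2,3,6,7,10$. The vector of weight $10$ is denoted by $\delta$. The \emph{frame} of the basis is the set of ten nonisotropic vectors
\[
\{1,10\},\ \{2,10\},\ \dots,\ \{9,10\},\ \delta .
\]

We view a set $\Sigma$ of nonisotropic vectors as a graph, joining $u$ and $v$ when $b(u,v)=1$. We call $\Sigma$ \emph{closed} if $u+v\in\Sigma$ whenever $u,v\in\Sigma$ are joined. Equivalently, $\Sigma$ is stable under the transvections $t_u(x)=x+b(x,u)u$ with $u\in\Sigma$. The image $\oD\subset\oL$ of $\Delta$ is closed and $W$-invariant.

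\subsection{Pairs of polarizations}
A pair $L,h$ of classes in the positive cone is \emph{admissible} if $L^2=h^2=4$, $L\cdot h=5$ and $\Phi(L)=2$. We always put
\[
H=L+h,\qquad D=L-h,
\]
so that $H^2=18$, $D^2=-2$ and $H\cdot D=0$. The reflection $s_D$ interchanges $L$ and $h$, so the definition is symmetric. The \emph{bidegree} of a class $x$ is $(x\cdot L,x\cdot h)$. Thus $D$ has bidegree $(-1,1)$.

\begin{lem}\label{pairs}
Admissible pairs exist. Each of them has the following properties.
\begin{enumerate}
\item There are exactly nine isotropic classes $g_1,\dots,g_9$ of bidegree $(2,2)$. They satisfy $g_i\cdot g_j=1$ for $i\ne j$, and $\sum g_i=2H$.
\item The roots of bidegree $(3,1)$ are the $g_i-D$, and those of bidegree $(0,0)$ are the $g_i-g_j$. A root $r$ with $r\cdot h=0$ has $|r\cdot L|\leq1$.
\item If $H$ is nef, then $L$ and $h$ are both nef if and only if $D$ is not nodal.
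\item There is a standard basis in which $g_i-D$ reduces to $\{i,10\}$, $g_i-g_j$ to $\{i,j\}$, and $D$ to $\delta$.
\end{enumerate}
Every standard basis arises from an admissible pair as in \textup{(4)}.
\end{lem}
\begin{proof}
The classes with $L^2=4$ and $\Phi(L)=2$ form one orbit under $O(\Lambda)$, and $L^\perp\simeq D_9$. Choose the usual coordinates on $D_9$, with $\epsilon_i^2=-1$. Since $\Lambda$ is unimodular, it consists of the vectors $\frac n4L+y$ where $n\in\bZ$ and $y\in D_9^*$ correspond under an isomorphism $\bZ/4\simeq D_9^*/D_9$. For $n$ odd, all coordinates of $y$ lie in $\frac12+\bZ$. Hence vectors $h$ with $n=5$ and $y^2=-9/4$ exist, and after changing signs of the $\epsilon_i$ any one of them is
\[
h=\tfrac54L+\tfrac12(\epsilon_1+\dots+\epsilon_9).
\]
The isotropic classes of $L$-degree $2$ are $\frac12L\pm\epsilon_i$, and their $h$-degrees are $\frac52\mp\frac12$. So $g_i=\frac12L+\epsilon_i$, which gives (1). A class $r$ of bidegree $(3,1)$ is a root if and only if $r+D$ is isotropic. The roots orthogonal to $L$ are $\pm\epsilon_i\pm\epsilon_j$, of $h$-degree $0$ or $\pm1$. By symmetry we get (2).

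If $L,h$ are nef, neither $D$ nor $-D$ is effective, so $D$ is not nodal. Conversely let $H$ be nef, and let $R$ be a $(-2)$-curve of bidegree $(m,n)$ with, say, $m<0$. Then $t=m+n\geq0$ and $n-m\geq t+2$. The projection of $R$ to the plane spanned by $H,D$ has square at least $-2$. This square is
\[
\frac{t^2}{18}-\frac{(n-m)^2}2\leq\frac{t^2}{18}-\frac{(t+2)^2}2\leq-2 .
\]
So equality holds throughout, and $R\equiv D$. This proves (3).

The reductions $v_i$ of the $g_i-D$ satisfy $q(v_i)=1$ and $b(v_i,v_j)=1$ for $i\neq j$. The only relation allowed by their Gram matrix is $\sum v_i=0$. But $\sum v_i$ is the reduction of $D$, which is nonzero, so the $v_i$ are independent. The vectors $\{i,10\}$ have the same properties. The remaining assertions follow from the lifting principle.
\end{proof}

\subsection{The bundle of Ran and Rathmann}\label{review}
Let $Q=\Omega^1_{\bP^2}(2)$. A section $\alpha$ of $Q\boxtimes Q$ is a $3\times3$ matrix. Since $\wedge^2Q=\cO(1)$, it also defines a map $\alpha^t\colon Q\boxtimes Q\to\cO(1,1)$. In characteristic $2$, a matrix of rank $3$ gives a monad
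\begin{equation}\label{monad}
0\to\cO(1,1)\xrightarrow{\ \alpha\ }(Q\boxtimes Q)(1,1)\xrightarrow{\ \alpha^t\ }\cO(2,2)\to0 .
\end{equation}
Its cohomology is the bundle $E$ of \cite{RR1,RR2}, normalized so that $c_1=3L+3h$ and $c_2=4L^2+5Lh+4h^2$. All choices of $\alpha$ are equivalent under automorphisms of $\PP$, and ``a zero-set of $E$'' allows any of them.

\section{The possible types}\label{type-sec}

\begin{prop}\label{types}
Let $X\subset\PP$ be a model of $S$. Then $L$ and $h$ are Cossec--Verra polarizations on $S$, and the two projections are given by the complete systems $|L|$ and $|h|$. Either $X$ has type $(4,5,4)$, or $X$ has type $(4,4,4)$, $S$ is classical and $h=L+K$.
\end{prop}
\begin{proof}
Let $(a,\lambda,c)$ be the type. The surface $X$ is a local complete intersection. Let $N$ be its normal bundle and $T=T_{\PP}|_X-N$ its virtual tangent bundle. Then $c_1(T)\equiv0$, so Riemann--Roch \cite[\S18.3]{Fu} gives $c_2(T)=12\chi(\cO_X)=12$. The self-intersection formula $[X]^2=c_2(N)$ becomes $2ac+\lambda^2=3a+9\lambda+3c-12$, that is,
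\begin{equation}\label{dp}
2(2a-3)(2c-3)+(2\lambda-9)^2=51 .
\end{equation}

The numbers $a,c$ are even and nonnegative. If $a=2$, the first projection is surjective although $h^0(L)=2$, which is absurd. Suppose $a=0$. As $X$ is not a plane, $L$ is numerically a positive multiple of a half-fiber $G$. The curves contracted by $S\to X$ lie in fibers of $|2G|$. So a general fiber embeds in a plane $\{x\}\times\bP^2$. It has arithmetic genus $1$, hence is a cubic, whereas its degree $2G\cdot h$ is even.

Thus $a\ge4$, and likewise $c\geq4$. Now \eqref{dp} forces $a=c=4$ and $\lambda\in\{4,5\}$. Both projections are surjective and $h^0(L)=h^0(h)=3$, which gives the first assertion. If $\lambda=4$, then $L\equiv h$ by the index theorem. The two bundles are not isomorphic, since $X$ is not the graph of an automorphism of $\bP^2$. So $h-L=K\neq0$.
\end{proof}

\section{From polarizations to embedding}\label{embed-sec}

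In this section $L,h$ are nef line bundles whose classes form an admissible pair. Both are base point free, so they define a morphism $\varphi\colon S\to\PP$. It factors through the contraction $\pi\colon S\to X$ of the curves orthogonal to $H$, and the induced map $X\to\PP$ is finite. We will decide when that map is an embedding.

Let $p\colon S\to\bP^2$ be given by $|h|$, and put $V=H^0(L)$. The map $p$ is a contraction to rational double points followed by a finite flat map of degree $4$. Therefore $p_*\cO_S$ is locally free of rank $4$, $R^1p_*\cO_S=0$, and $\omega_S$ is trivial over a neighborhood of each point of $\bP^2$. Since $L$ is globally generated, also $R^1p_*L=0$.

A line bundle of class $\pm D$ has negative degree on $L$ or on $h$, and has $\chi=0$. By Serre duality,
\begin{equation}\label{acyclic}
H^i(S,\pm(L-h))=0\quad\text{for all }i.
\end{equation}
We have $(2h-L)^2=0$ and $h\cdot(2h-L)=3$. So Riemann--Roch gives a nonzero section $e$ of $2h-L+K$. Let $C$ be its divisor. The condition we need is
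\begin{equation}\label{star}\tag{$*$}
\text{none of the nine roots $g_i-D$ is nodal.}
\end{equation}

\begin{prop}\label{conic}
Assume \eqref{star}. Then $h^0(\cO_S(C))=1$, and $C$ is not contained in the pullback by $p$ of a conic.
\end{prop}
\begin{proof}
\textbf{Step 1}: \emph{$C$ contains a half-fiber of $h$-degree $3$.}
Let $R$ be a $(-2)$-curve with $h\cdot R=0$ and $C\cdot R<0$. By Lemma \ref{pairs}(2), $C\cdot R=-1$. So $R$ is a fixed component and $C-R\equiv s_R(C)$. Repeating this, we reach an effective divisor $F\leq C$ with the same $h^0$, which is nonnegative on all curves orthogonal to $h$. Its class is $w(2h-L)$ for some $w\in W$ fixing $h$.

Suppose $F\cdot R<0$ for a $(-2)$-curve $R$. Then $h\cdot R>0$. The isotropic class $s_R(F)$ has $h$-degree $3+(F\cdot R)(h\cdot R)\geq2$, so $F\cdot R=-1$ and $h\cdot R=1$. Then $w^{-1}(R)$ is a nodal root of bidegree $(3,1)$, against \eqref{star}. Hence $F$ is nef. It is primitive because $h\cdot F=3$ and $\Phi(h)=2$. So $F$ is a half-fiber, and $h^0(\cO_S(C))=1$.

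\textbf{Step 2}: \emph{$h-F$ is not effective.}
We claim that an effective divisor $Z$ with $Z^2=-2$ and $h\cdot Z\leq1$ has nodal class. By the index theorem and $\Phi(h)=2$, every nonzero effective subdivisor of $Z$ has negative square. Take a component $R$ with $Z\cdot R<0$. If $Z\neq R$, the inequality $(Z-R)^2<0$ forces $Z\cdot R=-1$. Then $Z-R\equiv s_R(Z)$, and the claim follows by induction.

Now $h-F\equiv w(D)$ is a root of $h$-degree $1$, and it is not nodal by Lemma \ref{pairs}(3). So it is not effective.

\textbf{Step 3}.
Put $M=h|_F$. By Step 2 and \eqref{rrG}, restriction $H^0(S,h)\to H^0(F,M)$ is bijective. Choose a basis $s,t,u$ such that $s,t$ generate $M$, and consider
\[
0\to M^{-1}\to\cO_F^{\oplus2}\xrightarrow{(s,t)}M\to0 .
\]
The class $\partial u\in H^1(M^{-1})$ is nonzero, and it is killed by $s$ and $t$. By Serre duality on $F$, $u\cdot\partial u\neq0$ in $H^1(\cO_F)$. Tensoring the sequence with $M$, we see that $sH^0(M)+tH^0(M)$ has dimension $5$ and does not contain $u^2$. So $\operatorname{Sym}^2H^0(M)\to H^0(M^{2})$ is injective. No conic contains the image of $F$, and so none contains that of $C$.
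\end{proof}

\begin{prop}\label{direct}
Assume \eqref{star}. There is an exact sequence
\begin{equation}\label{pL}
0\to V\otimes\cO_{\bP^2}\to p_*L\xrightarrow{\ \ell\ }\cO_{\bP^2}(-1)\to0 .
\end{equation}
For $y\in\bP^2$ put $A_y=p_*\cO_S\otimes k(y)$ and $B_y=p_*L\otimes k(y)$. The pairing of $4$-dimensional spaces
\[
A_y\times B_y\to k,\qquad(a,v)\mapsto\ell(av),
\]
has rank at least $3$ for every $y$.
\end{prop}
\begin{proof}
Let $\mathcal K$ be the cone of $V\otimes\cO\to p_*L=Rp_*L$. It has no cohomology, and by \eqref{acyclic} neither has $\mathcal K(-1)$. By Proposition \ref{conic}, duality and Riemann--Roch,
\[
R\Gamma(\mathcal K(-2))=R\Gamma(S,L-2h)=k[-2].
\]
Beilinson's resolution of the diagonal gives $\mathcal K\simeq\cO(-1)$, which is \eqref{pL}. In particular $\ell$ spans $\Hom(p_*L,\cO(-1))$.

Duality for $p$ gives $p_*(2h+K)=\mathcal Hom(p_*\cO_S,\cO(-1))$. It also identifies $\Hom(p_*L,\cO(-1))$ with $H^0(2h-L+K)$, and we may assume that $\ell$ corresponds to $e$. Our pairing is then the fiber at $y$ of the first map in
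\begin{equation}\label{res}
0\to p_*L\xrightarrow{\ e\ }p_*(2h+K)\to p_*\cO_C(2h+K)\to0 .
\end{equation}
The last sheaf is locally isomorphic to $p_*\cO_C$. So it suffices to show that $\cO_{\bP^2}\to p_*\cO_C$ is surjective.

Let $\cO_\Gamma$ be the image. By \eqref{res}, $p_*\cO_C$ has projective dimension $1$, hence is pure of dimension $1$. Thus $\Gamma$ is a divisor, and Proposition \ref{conic} gives $\deg\Gamma\geq3$. Since $R^1p_*\cO_C$ is a quotient of $R^1p_*\cO_S=0$, the Hilbert polynomial of $p_*\cO_C$ is $\chi(\cO_C(nh))=3n$. So $\Gamma$ is a cubic. Its Hilbert polynomial is also $3n$, and therefore $\cO_\Gamma=p_*\cO_C$.
\end{proof}

\begin{thm}\label{criterion}
The map $X\to\PP$ is a closed embedding if and only if \eqref{star} holds.
\end{thm}
\begin{proof}
Assume \eqref{star}. We must show that $\cO_{\PP}\to\varphi_*\cO_S$ is surjective. Put $\cF=\varphi_*L=(\varphi_*\cO_S)(1,0)$, and let $\mathcal N$ be the cokernel of $\cO_{\PP}(1,0)\to\cF$.

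By the Leray sequence, $R^1pr_{2*}\cF(-1,0)\subset R^1p_*\cO_S=0$. Also $R^2pr_{2*}\cF(-2,0)=0$, because the fibers of $\varphi(S)\to\bP^2$ have dimension at most $1$. So $\cF$ is $0$-regular relative to $pr_2$, and $pr_2^*p_*L\to\cF$ is surjective. For each point $(x,y)\in\PP$ we obtain a surjection
\[
B_y\to\mathcal N\otimes k(x,y).
\]
It kills the hyperplane $V=\ker\ell$. It also kills $A_yV_x$, where $V_x\subset V$ is the $2$-dimensional space of linear forms vanishing at $x$. By Proposition \ref{direct}, $\ell(av)\neq0$ for some $a\in A_y$ and $v\in V_x$. Hence $B_y=V+A_yV_x$, and $\mathcal N=0$ by Nakayama's lemma.

Conversely, suppose that $r=g-D$ is nodal, where $g$ is isotropic of bidegree $(2,2)$. If $g\cdot R<0$ for a $(-2)$-curve $R$, then $R$ has bidegree $(0,0)$, since both degrees of $s_R(g)$ are at least $2$. Reflecting in such curves fixes $D$, so we may assume that $g$ is nef. It is then the class of a half-fiber.

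As $r\cdot g=0$, the root $r$ is the class of a divisor $Z$ supported on one fiber of this pencil. That fiber is not multiple. Otherwise $r-g=-D$ would lie in the lattice spanned by its components, and $D$ would be nodal. The line bundle $Z+L-h+K$ has class $g$, so it is $\cO_S(G)$ for a half-fiber $G$, and $G$ is disjoint from $Z$. Therefore
\[
(L-h)|_G\simeq\cO_G(G+K)=\omega_G\simeq\cO_G .
\]
By \eqref{rrG}, the bundle $L|_G\simeq h|_G$ has a $2$-dimensional space of sections. So the forms of bidegree $(n,n)$ restrict to a space of dimension at most $2n+1$ on $G$.

If $X\to\PP$ were an embedding, these forms would give all of $H^0(S,nH)$ for large $n$. But $h^0(G,nH)=4n$, and for large $n$ the number $h^1(S,nH-G)$ is the length of $R^1\pi_*\cO_S(-G)$, which is independent of $n$. This is a contradiction.
\end{proof}

\begin{cor}\label{unnodal}
On an Enriques surface without $(-2)$-curves, in any characteristic, every admissible pair of line bundles defines an embedding in $\PP$ of type $(4,5,4)$.\qed
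\end{cor}

This answers the existence question for classical surfaces in \cite[\S6]{RR2}.

\section{The bundle of a model}\label{bundle-sec}

We now extend the converse theorem of \cite[\S6]{RR2} to all models. As there, the proof combines the Serre construction with Beilinson's spectral sequence (see \cite{OSS} for both).

\begin{thm}\label{zero}
Every model $X\subset\PP$ of a nonclassical Enriques surface is a zero-set of $E$.
\end{thm}
\begin{proof}
By Proposition \ref{types} the pair $L,h$ is admissible, and by Theorem \ref{criterion} it satisfies \eqref{star}. The surface $X$ is a local complete intersection with $\omega_X\simeq\cO_X$. So there is an extension
\[
0\to\cO(-3,-3)\to\cG\to\cI_X\to0
\]
with $\cG$ locally free of rank $2$. Since $\cG^\vee=\cG(3,3)$, the space $H^i(\cG(m,n))$ is dual to $H^{4-i}(\cG(-m,-n))$.

If $m=1$ or $n=1$, then $\cG(m,n)$ has the same cohomology as $\cI_X(m,n)$. This vanishes for $(1,0)$ and $(0,1)$ by Proposition \ref{types}, and for $(1,-1)$ and $(-1,1)$ by \eqref{acyclic}. For $(1,1)$, sequence \eqref{pL} shows that it is $1$-dimensional and lies in degree $1$. Finally $h^0(\cG)=h^1(\cG)=0$ and $h^2(\cG)=h^1(\cO_X)=1$. By duality, the only nonzero cohomology in the range $|m|,|n|\leq1$ is
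\[
h^1(\cG(1,1))=h^2(\cG)=h^3(\cG(-1,-1))=1 .
\]
The Beilinson spectral sequence of $\cG(1,1)$ on $\PP$ has
\[
E_1^{-s,t}=\bigoplus_{i+j=s}H^t(\cG(1-i,1-j))\otimes\big(\Omega^i(i)\boxtimes\Omega^j(j)\big).
\]
It has three nonzero terms, and it presents $\cG(3,3)$ as the cohomology of a monad
\[
0\to\cO(1,1)\xrightarrow{\ \alpha\ }(Q\boxtimes Q)(1,1)\xrightarrow{\ \beta^t\ }\cO(2,2)\to0
\]
for two matrices $\alpha,\beta$. The section $\alpha$ vanishes nowhere, because $\cG$ is locally free. A tensor $x\otimes y'+x'\otimes y$ vanishes at the point $(x,y)$, so $\alpha$ has rank $3$.

Choose bases with $\alpha=\sum e_i\otimes e_i$. The composite of the two maps is
\[
\sum_{i,j,l}\beta_{jl}\,(e_i\wedge e_j)\otimes(e_i\wedge e_l),
\]
and its matrix is the transpose of $\tr(\beta)I-\beta$. It vanishes, so $\beta$ is a nonzero multiple of $\alpha$. Our monad is therefore \eqref{monad}.
\end{proof}

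\section{Nodal roots modulo $2$}\label{roots-sec}

Here we express the existence of a model in terms of $\oD$. The next statement is a form of Looijenga's lemma (see \cite[Chapter 6]{DK}). We give a proof that does not use the K3 cover, and so applies to every Enriques surface.

\begin{lem}\label{loo}
A root whose reduction lies in $\oD$ is nodal.
\end{lem}
\begin{proof}
\textbf{Step 1}: \emph{if $r$ is nodal and $y\in r^\perp$ is isotropic, then $r+2y$ is nodal.}
Using $W$, we may assume that $y$ is an integral multiple of a half-fiber class $f$. Then $r$ is supported on one fiber of the pencil, and that fiber has class $2f$. So $r+2y$ is a root in the lattice spanned by its components.

\textbf{Step 2}: \emph{if $r$ is a root, $y\in r^\perp$ and $y^2>0$, then some isotropic $f\in r^\perp$ has $0<(y\cdot f)^2\leq2y^2$.}
Choose a primitive isotropic $f\in r^\perp$ with $a=y\cdot f$ positive and minimal. Since $r^\perp$ has discriminant $2$, it splits as $\UU\oplus E_7$, where $\UU$ has an isotropic basis $f,f'$ with $f\cdot f'=1$. Write $y=af'+a'f+v$ with $v\in E_7$. Changing $f'$ changes $v$ by an arbitrary element of $aE_7$. The covering radius of $E_7$ is $\sqrt{3/2}$ \cite[Chapter 4]{CS}, so we may assume $-v^2\leq\frac32a^2$. By minimality $a'=y\cdot f'\geq a$. Hence $y^2=2aa'+v^2\geq a^2/2$.

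\textbf{Step 3}.
Let $\rho$ be a root with reduction in $\oD$. Among the nodal roots $r$ congruent to $\rho$, choose one for which $m=\rho\cdot r$ has least absolute value. Write $\rho=r+2x$. Then $r\cdot x=-x^2$ is even, so
\begin{equation}\label{two}
\rho\cdot r\equiv2\pmod4 .
\end{equation}
Thus $\rho+\frac m2r=2y$ with $y\in r^\perp$ and $y^2=(m^2-4)/8$. If $|m|>2$, Step 2 gives an isotropic $f\in r^\perp$ with $0<|y\cdot f|<|m|/2$. The roots $r\pm2f$ are nodal by Step 1. Their products with $\rho$ are $m\pm4y\cdot f$, and one of these is smaller than $m$ in absolute value. So $|m|=2$. Then $\rho=\pm r+2y$ with $y^2=0$, and Step 1 applies.
\end{proof}

\begin{prop}\label{dictionary}
Let $S$ be an Enriques surface.
\begin{enumerate}
\item $S$ has a model of type $(4,5,4)$ if and only if some frame is disjoint from $\oD$.
\item $S$ has a smooth model of type $(4,5,4)$ if and only if, for some standard basis, $\oD$ contains no vector of weight $2$ or $10$.
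\item $S$ has an ample Fano polarization if and only if, for some standard basis, $\oD$ contains no vector of weight $2$.
\end{enumerate}
\end{prop}
\begin{proof}
A model of type $(4,5,4)$ gives a nef admissible pair. By Lemma \ref{pairs}(3) and Theorem \ref{criterion}, the roots $D$ and $g_i-D$ are not nodal. If the model is smooth, then $H$ is ample and no $g_i-g_j$ is nodal. Lemmas \ref{pairs}(4) and \ref{loo} now give the required basis in (1) and in (2).

Conversely, given such a basis, lift it to an admissible pair by Lemma \ref{pairs}. Since $W$ preserves $\oD$, we may assume that $H$ is nef. Then $L$ and $h$ are nef, and Theorem \ref{criterion} gives a model. In case (2) there is no $(-2)$-curve of bidegree $(0,0)$, so the model is smooth.

For (3), a nef class $\frac13\sum f_i$ as in \S\ref{mod2} is ample if and only if no $f_i-f_j$ is nodal. We conclude in the same way, using Lemma \ref{loo} and the lifting principle.
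\end{proof}

\section{Existence of models}\label{exist-sec}

We have to find the closed sets that meet every frame. We start with three ways of avoiding a set.

\begin{lem}\label{avoid}
A set $\Sigma$ of nonisotropic vectors is disjoint from some frame in each of the following cases.
\begin{enumerate}
\item[(a)] $|\Sigma|\leq49$.
\item[(b)] For some isotropic $u\neq0$, at most one element of $\Sigma$ lies outside $u^\perp$.
\item[(c)] $\Sigma\subset P\cup P^\perp$ for some anisotropic plane $P$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The group $O(\oL)$ is transitive on the $496$ nonisotropic vectors. So a frame meets $\Sigma$ on average in $10|\Sigma|/496<1$ elements.

(b) Take a standard basis with $f_{10}=u$. Its frame consists of ten of the $256$ nonisotropic vectors outside $u^\perp$. The stabilizer of $u$ is transitive on these $256$ vectors, so a translate of the frame misses any given one.

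(c) By Witt's theorem we may assume that the nonzero vectors of $P$ are
\[
\{1,2,10\},\qquad\{1,2,3,4,5,6,7\},\qquad\{3,4,5,6,7,10\}.
\]
None of them is in the frame. By \eqref{sets}, every vector of the frame is joined to one of the first two.
\end{proof}

For a nonisotropic vector $w$, let $N(w)$ be the set of the $255$ nonisotropic vectors of $w^\perp$ other than $w$.

We will use McLaughlin's theorem \cite{McL} in the following form. For $m\geq2$, an irreducible subgroup of $Sp_{2m}(\bF_2)$ generated by transvections is the whole group, an orthogonal group $O^\pm_{2m}(\bF_2)$, or a symmetric group of degree $2m+1$ or $2m+2$ in its natural representation. In the last case the transvections are the transpositions.

\begin{prop}\label{closed}
A closed set $\Sigma$ containing some $N(w)$ meets every frame. Conversely, if a closed set $\Sigma$ meets every frame, then either it consists of all nonisotropic vectors, or $N(w)\subset\Sigma\subset w^\perp$ for some $w$.
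\end{prop}
\begin{proof}
Fix a frame. If $w$ belongs to it, then another of its vectors lies in $N(w)$, since $\delta$ is orthogonal to each $\{i,10\}$. If $w$ does not belong to it and the frame misses $N(w)$, then $b(w,\{i,10\})=1$ for all $i\leq9$. This forces $w=\{10\}$ or $w=\{1,\dots,9\}$, and both are isotropic. The first assertion follows.

Now let $\Sigma$ meet every frame, so that no case of Lemma \ref{avoid} applies. Let $U$ be the span of $\Sigma$. By (b), $U^\perp$ has no nonzero isotropic vector. Hence $\dim U\geq8$. Also $\dim\rad U\leq1$, because $q$ is linear on the radical $\rad U=U\cap U^\perp$. Thus $U/\rad U$ has dimension $8$ or $10$. An isolated vertex of $\Sigma$ lies in $\rad U$, so there is at most one.

Let $\Sigma_j$ be the other connected components, and $U_j$ their spans. Then $\rad U_j\subset\rad U$, and $U/\rad U$ is the orthogonal sum of the symplectic spaces $U_j'=U_j/\rad U_j$. Adding a nonzero vector of the radical changes the value of $q$, so $\Sigma_j$ injects into $U_j'$.

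If some $U'_j$ has dimension $2$, then $\Sigma_j$ consists of the nonzero vectors of an anisotropic plane, and (c) applies. So every $U_j'$ has dimension at least $4$. If there are two components with dimensions $4,4$, then $|\Sigma|\leq15+15+1$. If the dimensions are $4,6$, then the radicals vanish, and counting nonisotropic vectors gives $|\Sigma|\leq10+36$. Both cases are excluded by (a). Hence there is a single component $\Sigma_1$, and $\dim U_1'$ is $8$ or $10$.

Let $\Gamma\subset Sp(U_1')$ be generated by the $t_u$ with $u\in\Sigma_1$. A nonzero invariant subspace contains an element of $\Sigma_1$, and then all of them by connectedness. So $\Gamma$ is irreducible. If $t_v\in\Gamma$ with $v\neq 0$, choose $u\in\Sigma_1$ with $b(u,v)=1$. Then $v=t_ut_v(u)$ lies in the image of $\Sigma_1$. So $\Sigma_1$ is in bijection with the transvections of $\Gamma$. We apply McLaughlin's theorem according to the dimension of $U_1$.

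\textbf{Case 1} ($\dim U_1=8$). Then $\Sigma\subset U_1\cup U_1^\perp$. If the plane $U_1^\perp$ is anisotropic, (c) applies. If it is hyperbolic, it has only one nonisotropic vector, and (b) applies. So this case does not occur.

\textbf{Case 2} ($\dim U_1=9$). Then $U_1=w^\perp$ with $q(w)=1$, and $\Sigma\subset\Sigma_1\cup\{w\}$. If $\Gamma$ is symmetric, then $|\Sigma|\leq\binom{10}2+1=46$, and (a) applies. Suppose $\Gamma$ is the orthogonal group of a form $q'$ on $U_1'$. Then $q'$ has polar form $b$ and equals $1$ on $\Sigma_1$. So $q+q'$ is a linear form on $U_1$ that vanishes on the spanning set $\Sigma_1$ but not at $w$, which is absurd. Hence $\Gamma$ is symplectic, $|\Sigma_1|=255$, and $\Sigma_1=N(w)$.

\textbf{Case 3} ($\dim U_1=10$). If $\Gamma$ were symmetric, ten consecutive adjacent transpositions would give an isometry $A_{10}/2A_{10}\simeq\oL$. But $A_{10}/2A_{10}$ has $\binom{11}2+\binom{11}6+\binom{11}{10}=528$ nonisotropic vectors. The other groups in the list have at least $496$ transvections. So $\Sigma$ contains all nonisotropic vectors.
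\end{proof}

\begin{thm}\label{main}
An Enriques surface $S$, in any characteristic, has a model of type $(4,5,4)$ if and only if it contains no configuration of $(-2)$-curves of type $T_{2,3,7}$ or $T_{2,4,5}$.
\end{thm}
\begin{proof}
Suppose $S$ contains such a configuration. By the last paragraph of \S\ref{basics}, all roots of the lattice it spans are nodal. This lattice is either $\Lambda$ or a primitive copy of $\UU\oplus E_7$. In both cases there is a root $r$ such that all roots of $r^\perp\simeq\UU\oplus E_7$ are nodal. Let $w$ be the reduction of $r$. The lattice $r^\perp$ reduces onto $w^\perp$.

We claim that every element of $N(w)$ is the reduction of a root of $r^\perp$. Let $f,f'$ be an isotropic basis of $\UU$. A nonisotropic class whose $f$-coordinate is odd is represented by a root $f-(1+v^2/2)f'+v$ with $v\in E_7$. The same holds with $f$ and $f'$ exchanged. The remaining $64$ nonisotropic classes lie in $E_7/2E_7$. They are $w$ and the classes of the $63$ positive roots of $E_7$. So $N(w)\subset\oD$, and $S$ has no model of this type by Propositions \ref{closed} and \ref{dictionary}.

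Conversely, suppose that $S$ has no such model. The same propositions leave two cases. If $\oD$ contains all nonisotropic vectors, then all roots are nodal by Lemma \ref{loo}. The $(-2)$-curves are then the simple roots of $\Lambda$, and they form a $T_{2,3,7}$.

Otherwise $N(w)\subset\oD\subset w^\perp$. Lift $w$ to a root $r$, and put $M=r^\perp$. Congruence \eqref{two} holds for any two congruent roots, so no root of $M$ reduces to $w$. By Lemma \ref{loo}, all roots of $M$ are nodal. For any other nodal root $\rho\neq\pm r$, the product $\rho\cdot r$ is even and nonzero. So $\rho$ and $r$ do not span a negative definite lattice, and $\rho^\perp$ misses the positive cone of $M$.

Choose a Weyl chamber of $M$ in the positive cone, with simple roots $\beta_1,\dots,\beta_9$. After moving $r$ and the chamber by $W$, we may assume that an integral interior point is nef. By the previous paragraph the whole chamber is then nef. Let $y$ be a general point of the wall $\beta_i^\perp$. The nodal roots orthogonal to $y$ are $\pm\beta_i$ and possibly $\pm r$. Since $\beta_i$ is a nonnegative combination of $(-2)$-curves orthogonal to $y$, it is itself the class of a $(-2)$-curve. So $S$ contains a $T_{2,4,5}$.
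\end{proof}

A configuration $T_{2,3,7}$ or $T_{2,4,5}$ is a half-fiber of type $\tilde E_8$ or $\tilde E_7$ together with a $(-2)$-curve meeting it once. Half-fibers of additive type occur only on classical and supersingular surfaces in characteristic $2$ \cite[\S5.7]{CD}. By \cite[Theorem A]{ES}, the surfaces containing these configurations are the exceptional surfaces of types $T_{2,3,7}$ and $T_{2,4,5}$. It is shown there that each type exists both as a classical and as a supersingular surface. Combining Proposition \ref{types} with Theorems \ref{zero} and \ref{main}, we obtain the following.

\begin{cor}\label{all}
\begin{enumerate}
\item In characteristic different from $2$, every Enriques surface has a model of type $(4,5,4)$.
\item Every ordinary Enriques surface in characteristic $2$ is the minimal resolution of a zero-set of $E$ with at most rational double points.
\item A supersingular Enriques surface has the property in \textup{(2)} unless it is exceptional of type $T_{2,3,7}$ or $T_{2,4,5}$. In those cases it has no model in $\PP$ of any type.\qed
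\end{enumerate}
\end{cor}

\section{Smooth models}\label{smooth-sec}

By Proposition \ref{dictionary}, a surface with a smooth model of type $(4,5,4)$ has an ample Fano polarization. We show that there are exactly two further obstructions.

Say that $\oD$ \emph{contains a diagram} $E_6$, or $\tilde D_4$, if it contains linearly independent vectors forming that graph. Let $U$ be their span. The form $q$ on $U$ is determined by the graph.
\begin{itemize}
\item For $E_6$ we have $U\simeq E_6/2E_6$. This space is nondegenerate of minus type. Its $36$ nonisotropic vectors are the classes of the positive roots.
\item For $\tilde D_4$, the space $U$ is the reduction of $D_4\oplus\bZ f$ with $f^2=0$. Its radical $Z$ has dimension $3$, and $q$ vanishes on $Z$. The $24$ vectors outside $Z$ are classes of roots.
\end{itemize}
Since $\oD$ is closed, in both cases it contains all nonisotropic vectors of $U$.

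\begin{lem}\label{geometric}
$\oD$ contains a diagram $E_6$ if and only if $S$ contains an $E_6$-configuration of $(-2)$-curves. It contains a diagram $\tilde D_4$ if and only if $S$ has a nonreduced half-fiber.
\end{lem}
\begin{proof}
An $E_6$-configuration stays independent modulo $2$, because its discriminant is $3$. A nonreduced half-fiber, of class $f$, contains a $D_4$-configuration. Let $\theta$ be its highest root. The four curves and the nodal root $f-\theta$ form a graph $\tilde D_4$ and span $D_4\oplus\bZ f$. This lattice is primitive, since $D_4\subset f^\perp/\bZ f$ has no proper even overlattice. So the five roots are independent modulo $2$.

Conversely, let a diagram in $\oD$ be given. The lattice $\Lambda$ has primitive sublattices $E_6$ and $D_4\oplus\bZ f$. By the lifting principle we can choose such a sublattice $M$ whose simple roots reduce to the given vectors. By Lemma \ref{loo} all roots of $M$ are nodal.

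If $M=E_6$, take $x\in M^\perp$ in the positive cone and orthogonal to no root outside $M$. Using $W$, assume that $x$ is nef. The $(-2)$-curves orthogonal to $x$ then form a system of simple roots of $M$.

If $M=D_4\oplus\bZ f$, assume that $f$ is nef. The five simple roots form a connected graph, so they are supported on one and the same fiber. The components of this fiber span a lattice containing $f$, so the fiber is twice a half-fiber. Since $D_4$ does not embed in any $A_n$, the half-fiber has type $\tilde D_n$ or $\tilde E_n$.
\end{proof}

\begin{prop}\label{obstruct}
If $\oD$ contains a diagram $E_6$ or $\tilde D_4$, then for every standard basis it contains a vector of weight $2$ or $10$.
\end{prop}
\begin{proof}
Fix a standard basis, and suppose that the span $U$ of the diagram contains no vector of weight $2$ or $10$.

\textbf{Case 1} ($E_6$). The space $P=U^\perp$ is nondegenerate of dimension $4$ and of minus type. By assumption the projections of $f_1,\dots,f_{10}$ to $P$ are distinct and have nonzero sum. Let $p_1,\dots,p_6$ be the other six elements of $P$. Their sum is nonzero too.

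For $x\in\oL$ let $n(x)$ be the number of $i$ with $b(x,f_i)=1$. This is the weight $|x|$ if $|x|$ is even, and $10-|x|$ otherwise. In both cases $q(x)=\binom{n(x)}2$. Define
\[
\iota\colon P\to\bF_2^6,\qquad\iota(x)=\big(b(x,p_j)\big)_j .
\]
For $x\neq0$ we have $n(x)+|\iota(x)|=8$. It follows that $\iota$ carries $q$ to the form $q'(y)=\binom{|y|+1}2$.

The form $q'$ has polar form $|y||y'|+|y\cap y'|$, which is nondegenerate. Its nonisotropic vectors have weights $1,2,5,6$. There are $28$ of them, so $q'$ is of plus type. Therefore $\iota(P)^\perp$ is an anisotropic plane. It contains a nonzero vector $y$ of even weight, and this weight is $2$ or $6$. Orthogonality to $\iota(P)$ means that $\sum_{j\in y}p_j=0$. So either two of the $p_j$ coincide or all six have sum zero, a contradiction.

\textbf{Case 2} ($\tilde D_4$). Let $U_0\subset U$ be the subspace of vectors of even weight, so that $\dim U_0\geq4$. Its vectors outside $Z$ have weight $6$, and its nonzero vectors in $Z$ have weight $4$ or $8$. Recall that the weights of the vectors of a $d$-dimensional subspace add up to $2^{d-1}$ times the size of its support.

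If $U_0$ mapped onto $U/Z$, it would contain a $4$-dimensional subspace of total weight at least $12\cdot6+3\cdot4=84>80$. Hence $U_0=Z+\bF_2a$ for some $a\notin Z$. Let $s$ and $s_0$ be the sizes of the supports of $Z$ and $U_0$. Then $4s\geq7\cdot4$ and $4s+8\cdot6=8s_0\leq80$. So $s=8$ and $s_0=10$.

Thus $Z$ has one vector of weight $8$ and six of weight $4$. Its support splits into four pairs, in such a way that $Z$ consists of the unions of an even number of pairs. Each vector of $U$ is orthogonal to $Z$, so it meets the four pairs with a common parity. If this parity is odd, its weight is $4$, $5$ or $6$.

The vectors of $U\setminus U_0$ have weight $3$ or $7$, so their parity is even. As $a$ is a sum of two of them, its parity is even. Now $a$ has weight $6$ and contains the two points outside the support of $Z$. So its other four points are two of the pairs. Then $a+Z$ contains a vector of weight $2$, a contradiction.
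\end{proof}

\begin{prop}\label{move}
Suppose that $\oD$ contains neither a diagram $E_6$ nor a diagram $\tilde D_4$, and that for some standard basis it contains no vector of weight $2$. Then for some standard basis it contains no vector of weight $2$ or $10$.
\end{prop}
\begin{proof}
Start with the given basis. We may assume $\delta\in\oD$. Call the elements of $\{1,\dots,10\}$ \emph{points}, and the vectors of weight $3$ in $\oD$ \emph{lines}. Two distinct lines share at most one point. Otherwise they would be joined, and their sum would be a vector of weight $2$ in $\oD$. So two lines are joined exactly when they are disjoint. Every line is joined to $\delta$.

Suppose there is a triple $u$ no two of whose points are collinear. The transvection $t_u$ either fixes a vector of weight $2$, or sends it to a triple sharing two points with $u$. Neither is in $\oD$. It sends $\delta$ to $\delta+u$. This is not in $\oD$, since it is joined to $\delta$ and $u\notin\oD$. Hence the basis $t_u(f_1),\dots,t_u(f_{10})$ has the required property.

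It remains to assume that every triple contains two collinear points, and to find one of the forbidden diagrams.

Let $l_1,l_2,l_3$ be distinct lines that meet pairwise. Applying $t_{l_1},t_{l_2},t_{l_3}$ and then $t_\delta$ to $\delta$, we find that $\delta+l_1+l_2+l_3$ and $l_1+l_2+l_3$ lie in $\oD$. This gives two rules.
\begin{enumerate}
\item[(i)] The three points outside three concurrent lines form a line.
\item[(ii)] If $\{x,y,y'\}$, $\{x,z,z'\}$ and $\{y,z,c\}$ are distinct lines, then $\{y',z',c\}$ is a line.
\end{enumerate}
No point lies on four lines, since the fourth would share two points with the line given by (i).

\textbf{Case 1}: \emph{there is a set $Y$ of five pairwise collinear points.}
Each point of $Y$ is connected to the other four by at most three lines, so it lies on a line inside $Y$. Hence $Y$ contains exactly two lines, say $\{y_0,y_1,y_2\}$ and $\{y_0,y_3,y_4\}$. There are also lines $\{y_1,y_3,c\}$ and $\{y_1,y_4,c'\}$, where $c,c'$ are distinct points outside $Y$. These four lines meet pairwise. Together with $\delta$ they are linearly independent, and they form a diagram $\tilde D_4$.

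\textbf{Case 2}: \emph{there is no such set.}
If a point lies on $d$ lines, the $9-2d$ points not collinear with it are pairwise collinear. So every point lies on exactly three lines, and there are ten lines. Let $l_1,l_2,l_3$ be the lines through a point $x$, and let $m$ be the line given by (i). Six other lines meet $m$, and this accounts for all ten.

Take $y\in l_3$ with $y\neq x$. Each of the two other lines through $y$ has one point on $m$ and one on $l_1\cup l_2$. If both met the same $l_i$, then by (ii) the five points of $l_i\cup l_3$ would be pairwise collinear. So we can name them $n_1,n_2$ in such a way that $n_1$ meets $l_2$ but not $l_1$, and $n_2$ meets $l_1$ but not $l_2$. Then $n_1,l_1,m,l_2,n_2$ form a path, and $l_3$ is joined only to $m$. These six vectors are independent, as their Gram determinant is odd. They form a diagram $E_6$.
\end{proof}

We can now characterize the surfaces that embed.

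\begin{thm}\label{smooth}
An Enriques surface $S$, in any characteristic, has an embedding in $\bP^2\times\bP^2$ of type $(4,5,4)$ if and only if the following three conditions hold:
\begin{enumerate}
\item $S$ has an ample Fano polarization;
\item $S$ contains no $E_6$-configuration of $(-2)$-curves;
\item every half-fiber of $S$ is reduced.
\end{enumerate}
For nonclassical $S$, these conditions hold if and only if $S$ has any embedding at all in $\bP^2\times\bP^2$, and if and only if $S$ is isomorphic to a zero-set of $E$. Condition \textup{(3)} is automatic if the characteristic is not $2$ or if $S$ is ordinary.
\end{thm}
\begin{proof}
By Lemma \ref{geometric}, conditions (2) and (3) say that $\oD$ contains no diagram $E_6$ or $\tilde D_4$. Necessity now follows from Propositions \ref{dictionary} and \ref{obstruct}, and sufficiency from Propositions \ref{dictionary} and \ref{move}. The statement on nonclassical surfaces follows from Proposition \ref{types} and Theorem \ref{zero}. The last sentence is the fact on additive half-fibers recalled before Corollary \ref{all}.
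\end{proof}

\end{document}
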